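# Hopf algebra structures on arbitrary path subcoalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dăscălescu, Iovanov and Năstăsescu determined the co-Frobenius path subcoalgebras that admit a Hopf structure, over fields with primitive roots of unity of all orders. We remove both hypotheses. Over any field and for any quiver, we determine the path subcoalgebras that admit a Hopf structure and classify their graded Hopf structures. If no arrow has a short bypass, we show that every Hopf structure is a cocycle twist of a graded one. This gives all Hopf structures on truncated lines and sufficiently long truncated cycles over algebraically closed fields of positive characteristic.

## 1. Introduction

Let $K$ be any field and $\Gamma$ any quiver, with no finiteness assumptions. Paths are composed from left to right, and $s,t$ denote source and target. The path coalgebra $K\Gamma$ has comultiplication $\Delta(w)=\sum_{uv=w}u\otimes v$.

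A *path subcoalgebra* is a nonzero subcoalgebra $C\subseteq K\Gamma$ spanned by paths. After shrinking $\Gamma$, we assume that $C$ contains all vertices and arrows. Paths in $C$ are *allowed*, and the others are *forbidden*.

The coradical filtration of $C$ is the filtration by length. Hence every Hopf structure on $C$ makes the vertices a group and has an associated *graded* Hopf structure on the same coalgebra $C$.

For an integer $N\ge2$, put $N'=N$ in characteristic $0$. In characteristic $p$, let $N'$ be the largest divisor of $N$ prime to $p$. Every positive integer is considered to divide $\infty$.

### Previous results

- Cibils and Rosso [CR] determined the full path coalgebras that admit a graded Hopf structure, and classified those structures.
- Chen, Huang, Ye and Zhang [CHYZ] treated finite-dimensional path subcoalgebras in characteristic $0$. Liu and Ye [LY] gave the finite-dimensional existence criterion in characteristic $p$.
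- Dăscălescu, Iovanov and Năstăsescu [DIN, Theorem 6.4] found all Hopf structures on co-Frobenius path subcoalgebras when $K$ has primitive roots of unity of all orders.
- Over algebraically closed fields of characteristic $0$, Wang, Zhang and Zhuang [WZZ] classified pointed Hopf algebras with one arrow leaving each vertex. See also [HYZ, Io].
- In characteristic $p$, that one-arrow case is known for Hopf algebras generated by grouplikes and skew-primitives [Sc, WYC]. Beyond this there are classifications of commutative structures on a truncated loop [HLY], and in small dimensions, for example [NQE].

Thus the known cases have either no forbidden paths or only one arrow leaving each vertex.

### New results

Let $G$ be a group. Choose cardinals $m(g,N)$ for $g\in G$ and $N\in\{2,3,\dots,\infty\}$, and take an alphabet with $m(g,N)$ letters of *degree* $g$ and *height* $N$. Form the quiver with vertex set $G$ and, for each $h\in G$ and each letter of degree $g$, an arrow $h\to hg$ labelled by that letter.

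Let $C(G,m)$ be spanned by the paths in which no letter of finite height $N$ occurs $N$ times in a row.

**Theorem A.** *A path subcoalgebra over any field $K$ admits a Hopf structure if and only if an isomorphism of quivers identifies it with some $C(G,m)$ satisfying the following.*

**(H1)** *$m(hgh^{-1},N)=m(g,N)$ for all $g,h,N$.*

**(H2)** *For each $g$ and each finite $N$, the cardinal $m(g,N)$ is a possibly empty or infinite sum of indices $[Z_G(g):L]$. Here each $L$ is a subgroup of the centralizer $Z_G(g)$ that contains $g$ and has a character $\chi:L\to K^\times$ with $\chi(g)$ of order $N'$.*

If $G$ is abelian and $K$ is algebraically closed, the conditions just say that $N'$ divides the order of $g$ whenever $N$ is finite and $m(g,N)\ne0$.

For a nonabelian example, take $G=S_3$, one letter of height $2$ for each transposition, and the sign character. Thus the non-backtracking walks on the complete bipartite graph $K_{3,3}$ span a Hopf algebra over every field.

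**Theorem B.** *Up to isomorphism, the graded Hopf structures on path subcoalgebras are exactly the truncated shuffle algebras $H(\mathcal D)$ of Section 2. Two of these are isomorphic if and only if their data $\mathcal D$ are isomorphic.*

Let $\Lambda\le\infty$ be the supremum of the lengths of allowed paths. Consider the condition

**(NB)** No path in $\Gamma$ of length $l$, with $2\le l\le3\Lambda+1$, has the same source and target as an arrow.

It holds for $C(G,m)$, for instance, if some homomorphism $G\to\mathbb Z$ sends the degree of every letter to $1$.

**Theorem C.** *Under (NB), every Hopf structure on $C$ is a Hopf $2$-cocycle twist of its associated graded structure.*

For $1\le n\le\infty$, let $C_{n,N}$ be spanned by the paths of length less than $N$ in the oriented $n$-cycle. For $n=\infty$ this quiver is the doubly infinite line.

**Theorem D.** *Let $C$ be a co-Frobenius path subcoalgebra with at least one arrow.*

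**(a)** *$C$ admits a Hopf structure if and only if it is a direct sum of copies of one $C_{n,N}$, where $N'\mid n$ and $K$ contains a primitive $N'$-th root of unity.*

*Assume this holds. Consider triples $(G,g,\chi)$ in which $g$ is central of order $n$, the index $[G:\langle g\rangle]$ is the number of copies, and $\chi:G\to K^\times$ is a character with $q=\chi(g)$ of order $N'$.*

**(b)** *If $N'=N$, the Hopf structures on $C$ are those generated by $G$ and $x$, with*
$$xh=\chi(h)hx,\qquad x^N=\alpha(g^N-1),\qquad \Delta x=1\otimes x+x\otimes g,$$
*where $\alpha=0$ unless $\chi^N=1$.*

**(c)** *Let $K$ be algebraically closed of characteristic $p\mid N$, and let $3(N-1)<n\le\infty$. The Hopf structures on $C$ are, for each triple:*

- *the graded Hopf algebra $H(G,g,\chi,N)$;*
- *for each homomorphism $c:G\to\mathbb Z/N$ with $c(g)=1$ and $\chi=q^c$, one twist of type I and, if $N'>1$, one twist of type II.*

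*These are defined explicitly in Section 6. Two of them are isomorphic if and only if they have the same type and a group isomorphism matches $g$, $\chi$ and, where present, $c$.*

Parts (a) and (b) recover [DIN, Theorem 6.4] and overlap with the other results above. The main new statements are A, B, C and D(c). Section 7 describes what is left open.

## 2. Truncated shuffle algebras

A Yetter–Drinfeld module over $G$ is a space $V=\bigoplus_gV_g$ with a right $G$-action satisfying $V_g\cdot h=V_{h^{-1}gh}$. Write $|v|=g$ for $v\in V_g$. We write pure tensors in $T(V)$ as words and let $G$ act diagonally.

For words $u,v$ with homogeneous factors, define $u\bullet v$ as a sum over all shuffles of $u$ and $v$. In each shuffle the factors of $v$ are unchanged. A factor $u_i$ is replaced by $u_i\cdot(|v_1|\cdots|v_l|)$, where $v_1,\dots,v_l$ are the factors of $v$ to its left.

The space $\mathrm{Sh}(G,V)=KG\otimes T(V)$ is a graded Hopf algebra [Ni, Ro, CR], with
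$$(h\otimes u)(k\otimes v)=hk\otimes\big((u\cdot k)\bullet v\big),$$
$$\Delta(h\otimes v_1\cdots v_n)=\sum_{j=0}^n(h\otimes v_1\cdots v_j)\otimes(h|v_1|\cdots|v_j|\otimes v_{j+1}\cdots v_n).$$

A *colour of degree $g$* is a line $Kf\subseteq V^*$ such that $f$ vanishes on $V_h$ for all $h\ne g$. The action $(hf)(v)=f(v\cdot h)$ permutes the colours and conjugates their degrees.

Suppose $Kf$ has degree $g$ and $gf=qf$. Counting inversions in shuffles gives
$$f^{\otimes(i+j)}(u\bullet v)=\binom{i+j}{i}_qf^{\otimes i}(u)f^{\otimes j}(v)\qquad(u\in V^{\otimes i},\ v\in V^{\otimes j}).\tag{1}$$

We use the following known fact (compare [LY]).

**Lemma 2.1.** *Let $q\in K^\times$ and $N\ge2$. Then $\binom Nj_q=0$ for all $0<j<N$ if and only if $q$ has order $N'$.*

*Proof.* We have $\prod_{i=0}^{N-1}(1+q^iT)=\sum_jq^{j(j-1)/2}\binom Nj_qT^j$. If the middle coefficients vanish, then $q^N=1$, by the case $j=1$. The left side then has $\operatorname{ord}(q)$ distinct roots in $\overline K$, and the right side has $N'$.

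Conversely, if $q$ has order $N'$, the product is $(1-(-T)^{N'})^{N/N'}=1-(-T)^N$. ∎

A *datum* $\mathcal D=(G,V,S,N)$ consists of a group $G$, a Yetter–Drinfeld module $V$, a set $S$ of colours and a function $N:S\to\mathbb Z_{\ge2}$, such that:

- **(D1)** $V$ has a homogeneous basis $\mathcal B$ for which every $\ell\in S$ is spanned by a coordinate form;
- **(D2)** $S$ is $G$-stable and $N$ is $G$-invariant;
- **(D3)** if $\ell\in S$ has degree $g$, then $g$ stabilizes $\ell$ and acts on it by a root of unity of order $N(\ell)'$.

An isomorphism of data is a compatible pair of isomorphisms of groups and Yetter–Drinfeld modules preserving $S$ and $N$.

Let $R(\mathcal D)\subseteq T(V)$ be the graded subspace killed by all contractions
$$\mathrm{id}^{\otimes a}\otimes f^{\otimes N(\ell)}\otimes\mathrm{id}^{\otimes b},\qquad \ell=Kf\in S,\quad a,b\ge0.\tag{2}$$
Put $H(\mathcal D)=KG\otimes R(\mathcal D)$.

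Give $b\in\mathcal B$ the height $N(Kb^*)$ if $Kb^*\in S$, and height $\infty$ otherwise. Then $R(\mathcal D)$ is spanned by the words in $\mathcal B$ in which no letter of finite height $N$ occurs $N$ times in a row. So $H(\mathcal D)$ is a coalgebra $C(G,m)$ with alphabet $\mathcal B$.

**Proposition 2.2.** *$H=H(\mathcal D)$ is a Hopf subalgebra of $\mathrm{Sh}(G,V)$.*

*Proof.* For $\ell=Kf\in S$, define a form $F_\ell$ on $\mathrm{Sh}(G,V)$ by $F_\ell(h\otimes z)=f^{\otimes N(\ell)}(z)$ in degree $N(\ell)$, and by zero in other degrees.

Any subcoalgebra killed by all $F_\ell$ lies in $H$. Indeed, it is killed by $(\mathrm{id}\otimes F_\ell\otimes\mathrm{id})\Delta^{(2)}$, whose components are the contractions (2).

The span $HH$ is a subcoalgebra. Take $u,v\in R(\mathcal D)$ of degrees $i,j$ with $i+j=N(\ell)$. By (1),
$$F_\ell\big((h\otimes u)(k\otimes v)\big)=\binom{N(\ell)}i_qf^{\otimes i}(u\cdot k)f^{\otimes j}(v).$$
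If $i,j>0$, this vanishes by (D3) and Lemma 2.1. If $i=0$ or $j=0$, it vanishes because $v$ and, by (D2), $u\cdot k$ lie in $R(\mathcal D)$. Thus $HH\subseteq H$.

Finally, a bialgebra with coradical $KG$ has an antipode [Mo, Lemma 5.2.10]. ∎

## 3. The minimal forbidden paths

Fix a graded Hopf structure on a path subcoalgebra $C\subseteq K\Gamma$, with vertex group $G$. Let $V_g$ be the span of the arrows $1\to g$. Then $V=\bigoplus V_g$ is a Yetter–Drinfeld module under $v\cdot h=h^{-1}vh$.

For an arrow $a$, put $\bar a=s(a)^{-1}a\in V$. For each vertex $h$, the set $\mathcal B_h=\{\bar a:s(a)=h\}$ is a homogeneous basis of $V$. Let $f_a$ be the coordinate form of $\bar a$ in the basis $\mathcal B_{s(a)}$, and call $Kf_a$ the *colour of $a$*. Distinct arrows with the same source have distinct colours.

Multiplication by a vertex need not send arrows to multiples of arrows, so the bases $\mathcal B_h$ may differ from one another. This is the main difficulty.

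For a path $w=a_1\cdots a_n$, put $\bar w=\bar a_1\cdots\bar a_n$ and $f_w=f_{a_1}\otimes\cdots\otimes f_{a_n}$. As $w$ runs over the paths of length $n$ from a fixed vertex, the $\bar w$ form a basis of $V^{\otimes n}$ with coordinate forms $f_w$. Thus $w\mapsto s(w)\otimes\bar w$ identifies the coalgebras $K\Gamma$ and $\mathrm{Sh}(G,V)$.

A coalgebra map into $K\Gamma$ is determined by its vertex and arrow coefficients, since the coefficient of a path is the convolution of the coefficients of its arrows. The product of $C$ and the product of $\mathrm{Sh}(G,V)$ give graded coalgebra maps $C\otimes C\to K\Gamma$ that agree in degrees $0$ and $1$. Hence they agree.

It follows that $C=KG\otimes R$, where $R=\bigoplus R_n\subseteq T(V)$ is $G$-stable and closed under $\bullet$. For any path $w$ of length $n$,
$$w\text{ is allowed}\iff\bar w\in R_n\iff f_w(R_n)\ne0.\tag{3}$$

Define the *height* of a colour $Kf$ to be the least $n\geq1$ with $f^{\otimes n}(R_n)=0$, or $\infty$ if there is none. Heights are $G$-invariant. They are at least $2$, because $R_1=V$.

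A forbidden path is *minimal* if all its proper subpaths are allowed.

**Proposition 3.1.** *For every $n\ge2$:*

*(a) All arrows of a minimal forbidden path of length $n$ have the same colour, and this colour has height $n$.*

*(b) For every colour of height $n$ and every vertex $h$, exactly one arrow of that colour starts at $h$.*

*Proof.* We use induction on $n$. Call a colour *old* if its height is less than $n$. Call an arrow *old* if its colour is old, and *new* otherwise.

Let $U\subseteq V$ be the common kernel of the old colours. It is $G$-stable. By (b) for smaller heights, an old colour is nonzero on $\bar a$ exactly when it is the colour of $a$. In particular,
$$\bar a\in U\iff a\text{ is new}.\tag{4}$$

**(a)** Let $w=a_1\cdots a_n$ be minimal forbidden, and write $b_j=\bar a_j$ and $f_j=f_{a_j}$. Suppose its arrows do not all have the same colour. We will find $1\le r<n$ and $y\in V$ such that
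$$u=b_1\cdots b_r\in R,\qquad v=y\,b_{r+2}\cdots b_n\in R,\qquad f_w(u\bullet v)\ne0.$$
This contradicts (3). By minimality $u\in R$ always, and $v\in R$ if $y=b_{r+1}$.

Every shuffle other than the concatenation $uv$ places $y$, unchanged, in one of the first $r$ positions.

*Case 1: $a_1$ is old.* Let $a_1\cdots a_r$ be the longest initial subpath of one colour, and take $y=b_{r+1}$. The old colour of $a_1$ kills $y$. So only the concatenation contributes, and $f_w(u\bullet v)=1$.

*Case 2: $a_1$ is new, but some arrow of $w$ is old.* Let $a_{r+1}$ be the first old arrow, and take $y=b_{r+1}$. Consider a shuffle on which $f_w$ is nonzero. Each position $j$ with $a_j$ old must contain a factor outside $U$.

The factors of $u$ and their translates lie in $U$. By (4), these positions therefore contain factors $b_k$ of $v$ with $a_k$ old. There are equally many such positions and such factors, and shuffles preserve their order. Hence $b_{r+1}$ occupies position $r+1$, and the shuffle is the concatenation. Again $f_w(u\bullet v)=1$.

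*Case 3: all arrows of $w$ are new.* Choose $r$ as in Case 1. The homogeneous forms $f_1$ and $f_{r+1}$ are independent, so there is a homogeneous $y$ with $f_1(y)=0$ and $f_{r+1}(y)=1$. As in Case 1, $f_w(u\bullet v)=1$.

To prove $v\in R$, it suffices to show that $f_{w'}(v)=0$ for each forbidden path $w'$ of length $n-r$ starting at $1$. By induction, $w'$ contains two consecutive old arrows. So it has an old arrow in a position other than the first. The factor of $v$ in that position lies in $U$, which gives $f_{w'}(v)=0$.

Thus $w$ has a single colour. Applying (3) to $w$ and its initial subpaths shows that this colour has height $n$.

**(b)** Let $\ell=Kf$ have height $n$ and degree $g$. For $1\le j\le n$, let $A_j$ be the set of arrows $a$ starting at $hg^{j-1}$ with $f(\bar a)\ne0$. It is nonempty, and its arrows end at $hg^j$. If $A_j$ has only one element, that arrow has colour $\ell$.

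Choose $a_j\in A_j$ successively. Whenever $|A_{j+1}|\ge2$, choose $a_{j+1}$ with a colour different from that of $a_j$. In the resulting path $w$, two consecutive arrows can share a colour only if that colour is $\ell$. Since $\ell$ is not old, induction shows that $w$ has no forbidden proper subpath.

On the other hand, $f^{\otimes n}(\bar w)\ne0$, so $w$ is forbidden. By (a), all its arrows have the same colour, which must be $\ell$. In particular $a_1$ has colour $\ell$. Uniqueness was noted above. ∎

Let $S$ be the set of colours of finite height, and let $N(\ell)$ be the height of $\ell$.

**Proposition 3.2.** *$\mathcal D=(G,V,S,N)$ is a datum, and $C=H(\mathcal D)$.*

*Proof.* Proposition 3.1(b) gives (D1) with $\mathcal B=\mathcal B_1$. Invariance of heights gives (D2).

Subpaths of allowed paths are allowed, so $R_{a+n+b}\subseteq V^{\otimes a}\otimes R_n\otimes V^{\otimes b}$. Hence $R\subseteq R(\mathcal D)$. Conversely, Proposition 3.1(a) shows that $f_w$ kills $R(\mathcal D)$ for every forbidden $w$. Therefore $R=R(\mathcal D)$.

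For (D3), let $\ell\in S$ have degree $g$ and height $N$. Choose an arrow $a$ of colour $\ell$, and put $x=\bar a$, $f=f_a$ and $q=f(x\cdot g)$. All other colours in $S$ kill $x$, so $x^{\otimes j}\in R$ for $j<N$. Thus
$$0=f^{\otimes N}(x^{\otimes(N-1)}\bullet x)=1+q+\dots+q^{N-1},$$
and $q\ne0$. The colour $g\ell\in S$ is therefore nonzero on $x$. Hence $g\ell=\ell$ and $gf=qf$.

Now (1) gives $\binom Nj_q=f^{\otimes N}(x^{\otimes j}\bullet x^{\otimes(N-j)})=0$ for $0<j<N$. By Lemma 2.1, $q$ has order $N'$. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem B.* The first assertion is Propositions 2.2 and 3.2. Isomorphic data clearly give isomorphic Hopf algebras.

Conversely, a Hopf isomorphism preserves coradical filtrations and so induces a graded isomorphism. The graded Hopf algebra canonically determines $G$, $V$ and its embedding in $\mathrm{Sh}(G,V)$. It therefore determines the heights of all colours.

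In $H(\mathcal D)$, take the elements $h\otimes b$, $b\in\mathcal B$, as arrows. By Proposition 3.1(b), every colour of finite height is a coordinate line of $\mathcal B$. The height of such a line $\ell$ is $N(\ell)$ if $\ell\in S$, and $\infty$ otherwise. This recovers $S$ and $N$. ∎

*Proof of Theorem A.* Suppose $C$ has a Hopf structure. Pass to the graded structure, and let $\mathcal D$ be its datum. By Proposition 3.1 and (3), each $\ell\in S$ occurs on exactly one arrow leaving each vertex. Moreover, a path is forbidden exactly when it contains $N(\ell)$ consecutive arrows of some colour $\ell\in S$.

Let $W$ be the common kernel of the colours in $S$. It is a Yetter–Drinfeld submodule. For every $h$, the arrows $h\to hg$ with colours outside $S$ give a basis of $W_g$. Label them arbitrarily by $m(g,\infty)=\dim W_g$ letters, and label the other arrows by their colours. This identifies $C$ with $C(G,m)$, and (H1) holds.

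The centralizer $Z_G(g)$ permutes the colours of degree $g$ and finite height $N$. The stabilizer $L$ of such a colour acts on it by a character $\chi$. By (D3), $g\in L$ and $\chi(g)$ has order $N'$. Counting orbits gives (H2).

Conversely, assume (H1) and (H2). Choose a representative $g$ of each conjugacy class. For each pair $(L,\chi)$ in the sum for $m(g,N)$, form the Yetter–Drinfeld module $K_\chi\otimes_{KL}KG$, with $1\otimes h$ of degree $h^{-1}gh$.

This module has a basis indexed by $L\backslash G$, permuted by $G$ up to scalars. There are $[Z_G(g):L]$ basis vectors in each degree conjugate to $g$, and the degree of each basis vector acts on it by $\chi(g)$. Put the coordinate lines in $S$, with height $N$.

Add $m(g,\infty)$ such modules with $L=Z_G(g)$ and $\chi=1$, contributing nothing to $S$. The direct sum is a datum with $H(\mathcal D)=C(G,m)$. ∎

There is a counterpart for algebras of possibly infinite dimension.

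**Corollary 4.1.** *Let $A$ be the path algebra of a finite quiver modulo an ideal generated by paths of length at least $2$. Assume that every loop is nilpotent in $A$, or that there is only one vertex. Then $A$ admits a Hopf structure if and only if the coalgebra $C$ spanned by its nonzero paths satisfies the criterion of Theorem A.*

*Proof.* A graded Hopf structure on $C$ dualizes degreewise to one on $A$.

Conversely, let $A$ be a Hopf algebra and $J$ its arrow ideal. If all loops are nilpotent, the characters of $A$ correspond to the vertices and form a finite group $G$. Then $J=\ker(A\to K^G)$ is a Hopf ideal.

If there is one vertex, then $J=\ker\gamma$ for a character $\gamma$. Transporting the Hopf structure along the algebra automorphism $a\mapsto\sum\gamma(a_1)a_2$ makes $\gamma$ the counit, so again $J$ is a Hopf ideal.

In both cases $\operatorname{gr}_JA\cong A$ is a graded Hopf algebra with graded dual $C$. ∎

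In particular, let $I$ be generated by words of length at least $2$. Then $K\langle x_1,\dots,x_r\rangle/I$ admits a Hopf structure exactly when $I=0$, or the characteristic is $p$ and $I$ is generated by powers $x_i^{p^{k_i}}$ of some of the variables.

## 5. Non-graded structures

Assume (NB). Fix a graded Hopf structure $H$ on $C$, with product $\mu$ and vertex group $G$. Let $\mu_r:C^{\otimes r}\to C$ be the iterated product, with $\mu_1=\mathrm{id}$.

Write $*$ for convolution. The linear forms on $C^{\otimes r}$ that equal $1$ on $G^r$ form a group $\mathcal U_r$ under convolution [Mo, Lemma 5.2.10].

**Lemma 5.1.** *Let $1\le r\le3$, and let $F:C^{\otimes r}\to C$ be a filtered coalgebra map with $\operatorname{gr}F=\mu_r$. Then $F=u*\mu_r*u^{-1}$ for a unique $u\in\mathcal U_r$.*

*Proof.* For a tensor $z=w_1\otimes\cdots\otimes w_r$ of allowed paths, let $s(z)$ and $t(z)$ be the products of their sources and of their targets. Let $l(z)\le3\Lambda$ be their total length.

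Left and right translations by $G$ preserve the existence of arrows between vertices. Hence $\Gamma$ has a path of length $l(z)$ from $s(z)$ to $t(z)$. Also, (NB) excludes closed paths of positive length at most $3\Lambda$: follow such a path by its first arrow.

Let $e_g\in C^*$ be the coefficient of the vertex $g$, and put $E_g=e_g\mu_r$. For every linear form $\phi$,
$$(E_g*\phi)(z)=\delta_{g,s(z)}\phi(z),\qquad(\phi*E_g)(z)=\delta_{g,t(z)}\phi(z).\tag{5}$$

If $u\in\mathcal U_r$ commutes with $\mu_r$, it commutes with every $E_g$. By (5), $u(z)=0$ unless $s(z)=t(z)$, which forces $l(z)=0$. Thus $u=\varepsilon$. This proves uniqueness.

For existence, put $F_g=e_gF$. Both $(E_g)$ and $(F_g)$ are families of orthogonal idempotents. The pointwise finite sum $u=\sum_gF_g*E_g$ lies in $\mathcal U_r$ and satisfies $F_g*u=u*E_g$. So $F'=u^{-1}*F*u$ is a coalgebra map with $e_gF'=E_g$ and $\operatorname{gr}F'=\mu_r$.

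Let $a^*$ be the coefficient of an arrow $a:g\to h$. Since $a^*=e_g*a^**e_h$, we have $a^*F'=E_g*(a^*F')*E_h$. By (5) and (NB), this form vanishes when $l(z)\ge2$, as does $a^*\mu_r$. For $l(z)\le1$ the two forms agree because $\operatorname{gr}F'=\mu_r$.

Thus $F'$ and $\mu_r$ have the same vertex and arrow coefficients, and $F'=\mu_r$. ∎

Recall that a *Hopf $2$-cocycle* is a convolution-invertible form $\sigma$ on $H\otimes H$ with $\sigma(1,-)=\sigma(-,1)=\varepsilon$ and
$$(\sigma\otimes\varepsilon)*\sigma(\mu\otimes\mathrm{id})=(\varepsilon\otimes\sigma)*\sigma(\mathrm{id}\otimes\mu).\tag{6}$$
The product $\sigma*\mu*\sigma^{-1}$ defines a Hopf algebra $H^\sigma$ on the same coalgebra [Do]. The product $\sigma*\mu$ defines a right $H$-comodule algebra ${}_\sigma H$.

The next proposition proves Theorem C and adds an isomorphism criterion.

**Proposition 5.2.** *The Hopf structures on $C$ with associated graded structure $H$ are exactly the $H^\sigma$ for cocycles $\sigma\in\mathcal U_2$.*

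*There is an isomorphism $H^\sigma\to H^\tau$ inducing the identity on $H$ if and only if there is an isomorphism of comodule algebras ${}_\sigma H\to{}_\tau H$ fixing $G$.*

*Proof.* Twisting by a cocycle in $\mathcal U_2$ changes products only by terms of smaller length.

Conversely, let $\nu$ be a Hopf product with $\operatorname{gr}\nu=\mu$. Lemma 5.1 gives $\nu=\sigma*\mu*\sigma^{-1}$ with $\sigma\in\mathcal U_2$. The two sides of (6) conjugate $\mu_3$ to $\nu(\nu\otimes\mathrm{id})$ and $\nu(\mathrm{id}\otimes\nu)$, respectively. These maps are equal, so uniqueness gives (6). Similarly, $\sigma(1,-)$ and $\sigma(-,1)$ conjugate $\mathrm{id}$ to itself and so equal $\varepsilon$.

By Lemma 5.1, the coalgebra automorphisms inducing the identity on $H$ are the maps $u*\mathrm{id}*u^{-1}$ with $u\in\mathcal U_1$. By uniqueness for $r=2$, such a map is multiplicative from $H^\sigma$ to $H^\tau$ exactly when
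$$\sigma*(u\mu)=(u\otimes u)*\tau.$$
This is also the condition for $u*\mathrm{id}:{}_\sigma H\to{}_\tau H$ to be multiplicative. The maps $u*\mathrm{id}$ are precisely the comodule automorphisms of $H$ fixing $G$. ∎

## 6. The co-Frobenius case

### Parts (a) and (b) of Theorem D

In a co-Frobenius path subcoalgebra, only finitely many allowed paths start at each vertex [DIN, Proposition 3.3]. If $C(G,m)$ has two letters, every word alternating between them is allowed. So there is just one letter, of some degree $g$ and finite height $N$.

By (H1), $g$ is central. By (H2), $G$ has a character $\chi$ with $q=\chi(g)$ of order $N'$. This proves necessity in (a). For sufficiency, take $G=\langle g\rangle\times G'$ with $G'$ of the required cardinality.

By Theorem B, the graded structures are the Hopf algebras $H=H(G,g,\chi,N)$ with product
$$[h,i]\,[k,j]=\chi(k)^i\binom{i+j}{i}_q[hk,i+j].\tag{7}$$
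Here $[h,i]$ is the path of length $i<N$ starting at $h$, and the right side is zero if $i+j\ge N$.

For (b), let $N'=N$ and take a Hopf structure with associated graded structure $H$. The solutions of $\Delta x=1\otimes x+x\otimes g$ form a plane containing $1-g$. On it, $x\mapsto g^{-1}xg$ has eigenvalues $1$ and $q\ne1$. Choose an eigenvector $x$ for $q$. Since $g$ is central, $xh=\chi(h)hx$ for all $h$.

By (7), the elements $hx^j$ with $j<N$ form a basis. By Lemma 2.1, $\Delta x^N=1\otimes x^N+x^N\otimes g^N$. There is no arrow $1\to g^N$, because $\chi(g^N)\ne\chi(g)$. Hence $x^N=\alpha(g^N-1)$. If $\chi^N\ne1$, conjugation forces $x^N=0$.

Conversely, the construction in [DIN, Proposition 6.2 and Example 6.3] uses only that $q$ has order $N$. It realizes each presentation on $C$, with paths $hx^j/(j)_q!$. This proves (b).

### Reduction of part (c) to linear algebra

From now on $K$ is algebraically closed of characteristic $p$. Write $N=dP$, where $d=N'$ and $P=p^k>1$. The hypothesis $n>3(N-1)$ is exactly (NB), so Proposition 5.2 applies. We classify the comodule algebras ${}_\sigma H$. This use of Galois objects is standard; see [Bi] for monomial Hopf algebras in characteristic $0$.

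Define a *system* $(A,\theta,\delta)$ to be an $N$-dimensional algebra $A$, an action $h\mapsto\theta_h$ of $G$ by automorphisms, and a nilpotent linear operator $\delta$, such that
$$\ker\delta=K,\qquad\theta_h\delta=\chi(h)\delta\theta_h,\qquad\delta(ab)=\delta(a)b+\theta_g(a)\delta(b).\tag{8}$$

A right $H$-comodule is a $G$-graded space $Z$ with an operator $\partial:Z_h\to Z_{hg^{-1}}$ satisfying $\partial^N=0$. The coaction on $Z_h$ is $z\mapsto\sum_j\partial^jz\otimes[hg^{-j},j]$. By (7), a comodule algebra is a $G$-graded algebra with such an operator satisfying
$$\partial(ab)=a\,\partial b+\chi(h)(\partial a)b\qquad(b\in Z_h).$$

For a cocycle $\sigma\in\mathcal U_2$, the algebra $Z={}_\sigma H$ contains the group algebra $KG=\ker\partial$. It gives the system
$$A=Z_1,\qquad\theta_h(a)=hah^{-1},\qquad\delta(a)=g\,\partial a.$$

Conversely, a system gives the comodule algebra $Z=A\rtimes G$, with $\partial(ha)=hg^{-1}\delta(a)$. Choose a basis $y_0=1,y_1,\dots,y_{N-1}$ of $A$ with $\delta y_j=y_{j-1}$. Then $[h,j]\mapsto hg^jy_j$ identifies $H$ and $Z$ as comodules.

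By colinearity, the transported product is $\sigma*\mu$, where $\sigma$ is its composite with $\varepsilon$. Explicitly,
$$\sigma([h,i],[k,j])=\text{the coefficient of }y_0\text{ in }\theta_{kg^j}^{-1}(y_i)\,y_j.\tag{9}$$
This form lies in $\mathcal U_2$, and associativity gives (6).

Graded isomorphisms between the algebras (7) have the form $[h,j]\mapsto\lambda^j[\psi(h),j]$, where $\lambda\in K^\times$ and $\psi$ is an isomorphism of triples. Consequently, by Proposition 5.2, **Hopf structures on $C$ are classified by systems, up to isomorphism, rescaling of $\delta$, and isomorphisms of $(G,g,\chi)$.**

### The three types

Write $\theta=\theta_g$. On the function algebra $K^{\mathbb Z/r}$, the *shift* sends $a$ to $i\mapsto a(i+1)$.

**Type 0** is the system of the trivial cocycle. Its algebra $A$ is graded with degree-zero part $K$, so it is local.

For the other two types, fix $c:G\to\mathbb Z/N$ with $c(g)=1$ and $\chi=q^c$. We define an automorphism $\theta$ of order $N$ and set $\theta_h=\theta^{c(h)}$.

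**Type I.** Let $A=K^{\mathbb Z/N}$, let $\theta$ be the shift, and put
$$(\delta a)(i)=q^i\big(a(i+1)-a(i)\big).$$
The conditions (8) are immediate. The $q$-binomial formula gives $\delta^d=(-1)^{d-1}(\theta^d-1)$, so $\delta^N=0$.

**Type II** ($d>1$). Let $B=K^{\mathbb Z/P}$ with shift $\theta$. Put $A=\bigoplus_{j=0}^{d-1}y^jB$, with
$$by=y\theta(b),\quad y^d=0,\quad\theta y=q^{-1}y,\quad\delta y=1,\quad\delta b=y^{d-1}(\theta^d-1)b.$$

These formulas extend by the product rule in (8). The rule holds on $B$ because $\theta(b)y^{d-1}=y^{d-1}\theta^d(b)$. It sends both sides of $by=y\theta(b)$ to $\theta(b)$, and it sends $y^d$ to $(d)_{q^{-1}}y^{d-1}=0$.

For $0<j<d$ we obtain $\delta(y^jb)=(j)_{q^{-1}}y^{j-1}b$. Hence $\ker\delta=K$ and $\theta\delta=q\delta\theta$. Also $\delta^d$ is a nonzero multiple of $\theta^d-1$, so $\delta$ is nilpotent.

The twists in Theorem D(c) are the twists of $H$ by the cocycles (9) of these systems.

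The three types are distinct. In type 0 the algebra $A$ is local and not semisimple, in type I it is semisimple, and in type II it is neither local nor semisimple. In types I and II, the equation $\theta_h=\theta^{c(h)}$ determines $c$. It remains to prove that there are no other systems.

### Completeness

We use two facts.

**(F1)** If a finite-dimensional semisimple $K$-algebra has an automorphism with fixed algebra $K$, then it is $K^{\mathbb Z/r}$ with the shift.

Indeed, the automorphism permutes the $r$ simple factors transitively. Its fixed algebra is isomorphic to the fixed algebra of its $r$-th power on one factor $M_e(K)$. This is the centralizer of a matrix, so it has dimension at least $e$.

**(F2)** (Block [Bl].) A finite-dimensional unital associative $K$-algebra with no nonzero proper ideal stable under all derivations is isomorphic to $M_e(O)$, where $O=K[x_1,\dots,x_j]/(x_1^p,\dots,x_j^p)$ and $j\ge0$.

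**Lemma 6.1.** *Let $B$ be an algebra of dimension $P$ and $\Theta$ an automorphism. Let $D$ be a nilpotent operator commuting with $\Theta$, with $\ker D=K$ and $D(ab)=D(a)b+\Theta(a)D(b)$. Then one of the following holds.*

*(i) $\Theta=1$, and $B$ has a basis $b_0,\dots,b_{P-1}$ with $b_ib_j=\binom{i+j}ib_{i+j}$ and $Db_j=b_{j-1}$, where out-of-range terms are zero. An automorphism $\psi$ with $\psi D=\lambda D\psi$ must send $b_j$ to $\lambda^{-j}b_j$.*

*(ii) $B=K^{\mathbb Z/P}$, $\Theta$ is the shift, and $D$ is a nonzero multiple of $\Theta-1$.*

*Proof.* Since $D$ has one Jordan block, $\Theta=\vartheta(D)$ for a polynomial $\vartheta=\sum c_iX^i$ of degree $e<P$, with $c_0=1$.

Let $X=D\otimes1$ and $Y=1\otimes D$. The space $B\otimes B$ is free of rank one over $K[X,Y]/(X^P,Y^P)$, with socle spanned by $1\otimes1$. So the image of each nonzero element of this ring contains $1\otimes1$ and is not killed by the multiplication of $B$. The product rules for $D$ and $\Theta$ therefore give
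$$\vartheta\big(X+\vartheta(X)Y\big)=\vartheta(X)\vartheta(Y)$$
in this ring.

Suppose $e\ge2$. The coefficient of $Y^e$ gives $\vartheta^{e-1}=1$. The coefficient of $Y^{e-1}$ then gives $ec_eX+c_{e-1}=c_{e-1}\vartheta$. Thus $c_{e-1}=0$ and $p\mid e$. But $\vartheta^P=1$ and $\gcd(e-1,P)=1$, so $\vartheta=1$, a contradiction. Hence $\Theta=1+c_1D$.

Every nonzero $D$-stable ideal contains $1$. If $c_1\ne0$, the radical is $D$-stable and so is zero. The fixed algebra of $\Theta$ is $K$, and (F1) gives (ii).

If $c_1=0$, then $D$ is a derivation, and (F2) says that $B$ is a matrix algebra over a local ring $O$ of dimension $p^j$. The centre $O$ is $D$-stable, so $O=\ker D^{p^j}$. Thus $D^{p^j}$ is an $O$-linear derivation of a matrix algebra over $O$, and so equals $[z,-]$ for some $z$. Then $z\in\ker D^{p^j}=O$. Therefore $D^{p^j}=0$ and $B=O$.

Let $\epsilon$ be the unique character of $B$. The forms $\epsilon D^i$, $0\le i<P$, form a basis of $B^*$. By the Leibniz rule, the dual basis $(b_i)$ has the stated properties. The assertion about $\psi$ follows from $\epsilon\psi=\epsilon$. ∎

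**Proposition 6.2.** *After rescaling $\delta$, every system is isomorphic to one of type 0, I or II.*

*Proof.* On the line $\ker\delta^{j+1}/\ker\delta^j$, the automorphism $\theta$ acts by $q^{-j}$. Let $A^{(i)}$, $i\in\mathbb Z/d$, be its generalized eigenspace for $q^{-i}$. These spaces have dimension $P$, grade the algebra $A$, and are $G$-stable. Also $\delta A^{(i)}\subseteq A^{(i-1)}$.

Put $B=A^{(0)}$, $D=\delta^d$ and $\Theta=\theta^d$. By (8) and the $q$-binomial formula, $D(ab)=D(a)b+\Theta(a)D(b)$ on $A$. Moreover, $D$ commutes with $\theta$, and $B\cap\ker D=K$. So Lemma 6.1 applies to $B$.

In case (i), the relation $\theta_hD=\chi(h)^dD\theta_h$ determines every $\theta_h|_B$. In particular $\theta|_B=1$.

In case (ii), $\theta|_B$ is unipotent and so has $p$-power order. It therefore generates the same group as $\Theta|_B$. After renumbering, we may assume that $\theta|_B$ is the shift. Each $\theta_h|_B$ commutes with it and hence is a power of the shift. It then commutes with $D|_B\ne0$, which forces $\chi^d=1$. The Chinese remainder theorem gives $c:G\to\mathbb Z/N$ with $c(g)=1$, $\chi=q^c$ and $\theta_h|_B=\theta^{c(h)}|_B$.

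If $d=1$, case (ii) is type I. Case (i) gives a unique system, which must be the local system of type 0.

Assume now that $d>1$. There is a unique $y\in A^{(1)}$ with $\delta y=1$, and uniqueness gives $\theta_hy=\chi(h)^{-1}y$. We have $\delta y^j=(j)_{q^{-1}}y^{j-1}$. Hence $y^j\ne0$ for $j<d$, and $y^d=\alpha\in K$.

For $j<d$, left and right multiplication by $y^j$ commute with $D$. Their kernels on $B$ are $D$-stable and do not contain $1$, so they are zero. Thus $A^{(j)}=y^jB=By^j$.

Define linear maps $\phi,E:B\to B$ by
$$by=y\phi(b),\qquad\delta b=y^{d-1}E(b).$$
Both commute with $D$, so both are polynomials in $D$. Applying $\delta$ to the first equation gives $\alpha\phi E+\theta=\phi+q^{-1}\alpha E\phi$, that is,
$$\phi-\theta=\alpha(1-q^{-1})\phi E\quad\text{on }B.\tag{10}$$

*Suppose $\alpha=0$.* Then $\phi=\theta$. For $0<j<d$ we have $\delta(y^jb)=(j)_{q^{-1}}y^{j-1}b$, so $D=(d-1)_{q^{-1}}!\,E$ on $B$. The whole system is therefore determined by $B$, $D$ and the action of $G$ on $B$.

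In case (ii), $E=\lambda(\theta^d-1)$ with $\lambda\ne0$. Replace $(\delta,y)$ by $(\xi\delta,\xi^{-1}y)$, where $\xi^d\lambda=1$. This gives type II. Case (i) gives at most one system.

*Suppose $\alpha\ne0$.* Then $\phi$ is conjugation by $y$, so $\phi^d=1$. It is also unipotent, being a polynomial in $D$ that fixes $1$. Since $p\nmid d$, we get $\phi=1$, and $y$ is central. Equation (10) gives
$$\delta=(q^{-1}-1)^{-1}y^{-1}(\theta-1)$$
on $B$. The same formula holds on $y$, and hence on $A$ by the product rule.

Since $\delta B\ne0$, we have $\theta|_B\ne1$, so we are in case (ii). Thus $A=B\otimes K[y]/(y^d-\alpha)$ is semisimple, and $A^\theta=\ker\delta=K$. By (F1), $A=K^{\mathbb Z/N}$ and $\theta$ is the shift.

The element $y^{-1}$ is a multiple of the function $i\mapsto q^i$. Also $\theta_h=\theta^{c(h)}$, since this holds on $B$ and on $y$. After rescaling $\delta$, this is type I.

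The only possibility outside types I and II was case (i) with $\alpha=0$. It gives at most one system, so it is type 0. ∎

This completes the proof of Theorem D. In particular, in the situation of D(c), if $N\nmid n$ then every Hopf structure is isomorphic to a graded one.

## 7. What remains open

Theorems A and B are unconditional. We have not listed all non-graded structures in general.

For the full path coalgebra on one vertex, every associative product on the arrow space gives a quasi-shuffle Hopf structure [LR]. Its Lie algebra of primitives is the commutator algebra of that product. So all two-step nilpotent Lie algebras already occur there.

For co-Frobenius coalgebras over algebraically closed fields, Theorem D leaves only the cases $p\mid N$ and $n\le3(N-1)$. The case $n=1$ includes the classification of infinitesimal unipotent group schemes with one-dimensional Lie algebra, asked for in [Fa, Remark 2.10]. We do not solve that problem.

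## References

- **[Bi]** J. Bichon, *Galois and bigalois objects over monomial non-semisimple Hopf algebras*, J. Algebra Appl. 5 (2006).
- **[Bl]** R. E. Block, *Determination of the differentiably simple rings with a minimal ideal*, Ann. of Math. 90 (1969), 433–459.
- **[CHYZ]** X.-W. Chen, H.-L. Huang, Y. Ye, P. Zhang, *Monomial Hopf algebras*, J. Algebra 275 (2004), 212–232.
- **[CR]** C. Cibils, M. Rosso, *Hopf quivers*, J. Algebra 254 (2002), 241–251.
- **[DIN]** S. Dăscălescu, M. C. Iovanov, C. Năstăsescu, *Path subcoalgebras, finiteness properties and quantum groups*, arXiv:1012.4335.
- **[Do]** Y. Doi, *Braided bialgebras and quadratic bialgebras*, Comm. Algebra 21 (1993), 1731–1749.
- **[Fa]** N. Fakhruddin, *Finite group schemes of essential dimension one*, arXiv:1908.02438.
- **[HLY]** H.-L. Huang, G. Liu, Y. Ye, *Commutative Hopf structures over a loop*, arXiv:1002.0405.
- **[HYZ]** H.-L. Huang, Y. Ye, Q. Zhao, *Hopf structures on minimal Hopf quivers*, arXiv:0909.1708.
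- **[Io]** M. C. Iovanov, *Infinite dimensional serial algebras and their representations*, J. Algebra 514 (2018), 330–371.
- **[LR]** J.-L. Loday, M. Ronco, *On the structure of cofree Hopf algebras*, J. Reine Angew. Math. 592 (2006), 123–155.
- **[LY]** G. Liu, Y. Ye, *Monomial Hopf algebras over fields of positive characteristic*, Sci. China Ser. A 49 (2006).
- **[Mo]** S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, AMS, 1993.
- **[Ni]** W. D. Nichols, *Bialgebras of type one*, Comm. Algebra 6 (1978), 1521–1552.
- **[NQE]** *Normalized quadratic extensions of pointed Hopf algebras*, arXiv:2609.11622.
- **[Ro]** M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998), 399–416.
- **[Sc]** S. Scherotzke, *Classification of pointed rank one Hopf algebras*, J. Algebra 319 (2008), 2889–2912.
- **[WYC]** Z. Wang, L. You, H.-X. Chen, *Representations of Hopf Ore extensions of group algebras and pointed Hopf algebras of rank one*, arXiv:1309.7442.
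- **[WZZ]** D.-G. Wang, J. J. Zhang, G. Zhuang, *Primitive cohomology of Hopf algebras*, arXiv:1411.4672.
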